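\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assG}{Assumption G}
\newtheorem*{assH}{Assumption H}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
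\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\title[Hermitian systems with mixed boundary conditions]{$\L^p$-estimates for Hermitian systems with mixed boundary conditions and for nonlocal systems on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J57, 35S15. Secondary: 42B20, 47A60, 74B05.}
\keywords{elliptic systems, mixed boundary conditions, linear elasticity, Kato square root problem, Wiener--Hopf operators, Rellich inequality}

\begin{document}

\begin{abstract}
We consider second order elliptic systems in dimension $d\ge3$ with continuous Hermitian principal part and mixed boundary conditions. The boundary is $\Cont^1$ near the Neumann part and Lipschitz elsewhere, and the interface between the two parts is Lipschitz. We prove that the Lax--Milgram isomorphism extrapolates to $\W^{1,p}$ for $|\frac1p-\frac12|<\frac1{2d}+\eps$. In three dimensions this gives H\"older continuity, Gaussian bounds, and the square root isomorphism for $1<p<3+\eps$, in particular for linear elasticity. The exponent $3$ is optimal. The underlying result is a theorem of Jerison--Kenig type on Lipschitz domains for all homogeneous Fourier multipliers with a smooth positive definite matrix symbol, of any nonnegative order.
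\end{abstract}

\maketitle

\section{Introduction and main results}

Let $O\subseteq\R^d$, $d\geq3$, be bounded and open, and let $D\subseteq\partial O$ be closed. We study systems of $m\geq1$ equations with a homogeneous Dirichlet condition on $D$ and the natural boundary condition on $N:=\partial O\setminus D$. Write $\Cont^\infty_D(O)$ for the restrictions to $O$ of functions in $\Cont_0^\infty(\R^d;\C^m)$ whose support avoids $D$. Its closure in $\W^{1,p}(O)$ is $\W^{1,p}_D(O)$, and $\W^{-1,p}_D(O)$ is the antidual of $\W^{1,p'}_D(O)$. The system is given by the form
\[
 a(u,v)=\int_O A\nabla u\cdot\cl{\nabla v}+bu\cdot\cl{\nabla v}+c\nabla u\cdot\cl v+eu\cdot\cl v\d x,\qquad A=(a_{ij})_{i,j=1}^d,
\]
with bounded measurable complex coefficients. We assume G\aa rding's inequality
\begin{equation}\label{Garding}
 \Re a(u,u)\geq\lambda\|u\|_{\W^{1,2}(O)}^2\qquad(u\in\W^{1,2}_D(O))
\end{equation}
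for some $\lambda>0$. The form induces the Lax--Milgram isomorphism $\cL\colon\W^{1,2}_D(O)\to\W^{-1,2}_D(O)$ and a maximal accretive operator $L$ in $\L^2(O)$.

Call $\cL$ a \emph{$p$-isomorphism} if $\cL^{-1}$ is bounded from the $\W^{-1,p}_D$-norm to the $\W^{1,p}_D$-norm on $\W^{-1,p}_D(O)\cap\W^{-1,2}_D(O)$. In the same way, $L^{\frac12}$ is a $p$-isomorphism if $L^{\pm\frac12}$ extend boundedly between $\W^{1,p}_D(O)$ and $\L^p(O)$. Continuing work of Egert~\cite{E}, Bechtel~\cite[Thm.~1.2]{B} proved under mild geometric assumptions that $L^{\frac12}$ is a $p$-isomorphism for
\begin{equation}\label{range}
 p_-(L)<p<\tilde q_+(L),
\end{equation}
and for no other $p\in(1,\infty)$. Here $p_\pm(L)$ are the endpoints of the interval in which $\{\e^{-tL}\}_{t>0}$ is $\L^p$-bounded, and $\tilde q_+(L)$ is the supremum of all $p$ for which $\cL$ is a $p$-isomorphism.

It remains to find out how large the interval~\eqref{range} is. The case of most interest is $d=3$, and the question is whether $\tilde q_+(L)>3$. This inequality makes solutions H\"older continuous and forces $p_-(L)=1$. It is also a standing hypothesis in the treatment of quasilinear problems, see for instance~\cite{MMR}.

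The general theory gives $\tilde q_+(L)>2$, see~\cite{Groeger,HMW,HJKR}. More is known for real scalar equations. Savar\'e~\cite{Sav1} proved $\mathrm B^{3/2}_{2,\infty}$-regularity on $\Cont^{1,1}$ domains, Disser, Kaiser and Rehberg~\cite{DKR} obtained $\tilde q_+(L)>3$ for a family of polyhedral models, and Dong and Li~\cite{DL} reached all $2\le p<\frac{2d}{d-1}$ for Lipschitz interfaces. For systems there is no De Giorgi--Nash theory. With pure boundary conditions on Lipschitz domains it is replaced by Rellich identities and layer potentials~\cite{DKV,DK,GSS}. This approach extends to mixed problems when $D$ and $N$ meet in a crease~\cite{BM}, but not when the boundary is smooth across the interface. Conical points can be treated by operator pencils~\cite{KMR}. Ott and Brown~\cite{OB} settled the mixed problem for the planar Lam\'e system. They pointed out that it was unclear how to extend the three-dimensional Green function estimates of Dahlberg and Kenig~\cite{DK} to mixed problems, and left higher dimensions open. The recent paper~\cite{KL} also treats the Lam\'e system in two dimensions only.

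We work under two assumptions. Assumption~G, stated in Section~\ref{Sec: geometry}, says that $\partial O$ is Lipschitz, that it is $\Cont^1$ near $\cl N$, and that $D$ and $N$ are separated by a Lipschitz interface. The other one concerns the coefficients.

\begin{assH}
The matrices $a_{ij}$ are continuous on $\cl O$ and satisfy $a_{ij}^*=a_{ji}$.
\end{assH}

By Korn's inequality, this covers linear elasticity with a continuous anisotropic tensor, for a body that is clamped on a Lipschitz patch and free of traction elsewhere.

\begin{theorem}\label{Thm: mixed}
Suppose Assumptions G and H. There is $\eps>0$ such that $\cL$ is a $p$-isomorphism whenever $|\frac1p-\frac12|<\frac1{2d}+\eps$. In particular, $\tilde q_+(L)>\frac{2d}{d-1}$.
\end{theorem}

\begin{corollary}\label{Cor: root}
Suppose Assumptions G and H. There is $\eps>0$ such that the following holds.
\begin{enumerate}
\item $L^{\frac12}$ is a $p$-isomorphism for all $p\in(1,\infty)$ with $\frac{2d}{d+3}-\eps<p<\frac{2d}{d-1}+\eps$. If $d=3$, this range is $1<p<3+\eps$.
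\item If $d=3$, then solutions of $\cL u=f\in\W^{-1,p}_D(O)$, $p>3$, are H\"older continuous on $\cl O$. The kernels of $\e^{-tL}$ and $L^{-1}$ satisfy
\[
 |K_t(x,y)|\lesssim t^{-3/2}\e^{-c|x-y|^2/t},\qquad |G(x,y)|\lesssim|x-y|^{-1}.
\]
\end{enumerate}
\end{corollary}

Part (ii) gives the Green function bound asked for in~\cite{OB} under Assumption~G. We make no claim about boundaries that are merely Lipschitz along the interface.

A Fourier transform along the boundary turns the mixed problem into a nonlocal Dirichlet problem on $N$, and we solve such problems in general. A \emph{symbol of degree $\gamma$} is a smooth function on $\R^n\setminus\{0\}$ that is positively homogeneous of degree $\gamma$. It is \emph{positive} if its values are Hermitian positive definite $m\times m$ matrices. Let $\widetilde\H^{s,p}(\Omega)$ consist of the functions in the Bessel potential space $\H^{s,p}(\R^n)$ with support in $\cl\Omega$, and let $\H^{-s,p}(\Omega)$ consist of the restrictions to $\Omega$ of elements of $\H^{-s,p}(\R^n)$.

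\begin{theorem}\label{Thm: nonlocal}
Let $\Omega\subseteq\R^n$, $n\geq2$, be a bounded Lipschitz domain, let $s\geq0$, and let $\Lambda$ be a positive symbol of degree $2s$. There is $\eps>0$ such that
\[
 \widetilde\H^{s,p}(\Omega)\to\H^{-s,p}(\Omega),\qquad\phi\mapsto(\Lambda(-i\nabla)\phi)|_\Omega,
\]
is an isomorphism whenever $|\frac1p-\frac12|<\frac1{2n}+\eps$.
\end{theorem}

For the Laplacian this is due to Jerison and Kenig~\cite{JK}, who also showed that the range is optimal for $n=2,3$. For second order systems see~\cite{GSS}. For $(-\Delta)^s$ with $0<s<1$, $\L^2$-based Besov estimates are in~\cite{BN}, and a theory that builds on positivity was developed recently in~\cite{CFR,MY}. To our knowledge, Theorem~\ref{Thm: nonlocal} is new for nonlocal operators without a maximum principle. These include $(-\Delta)^s$ with non-integer $s>1$, fractional powers of the Lam\'e operator, and truncated singular integrals ($s=0$). For $s\geq\frac{n-1}2$ the theorem yields H\"older continuity across $\partial\Omega$.

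\begin{remark}
For $d=3$, the exponent $3$ in Theorem~\ref{Thm: mixed} is optimal already for the Laplacian. Without the Hermitian condition, $\tilde q_+(L)$ can be arbitrarily close to $2$. For $d=2$, the gain $\eps$ is absent. All this is shown in Section~\ref{Sec: sharp}. We do not address optimality for $d\geq4$.
\end{remark}

The starting point of the proof is Savar\'e's idea~\cite{Sav1,Sav2} to translate a solution inside a cone, used for nonlocal equations in~\cite{BN}. It gains half a derivative, but only in a Besov space with summability index $\infty$, and so it stops just short of $p=3$. We add two ingredients.
\begin{enumerate}
\item Comparing translations in two different directions shows that the half derivative is gained in $\L^2$ at all frequencies \emph{tangential} to the boundary. This takes the place of the Rellich identity (Section~\ref{Sec: Rellich}).
\item The tangential frequencies control the whole solution in $\L^r$. The reason is that, up to tangential errors, solutions can be localized to narrow frequency cones without changing their support. There the problem is one-dimensional and explicitly solvable (Section~\ref{Sec: control}).
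\end{enumerate}
In Section~\ref{Sec: zero}, arguments of Gehring and Shen turn the resulting endpoint estimate into $\L^p$-bounds. The main results follow in Sections~\ref{Sec: nonlocal} and~\ref{Sec: mixed}.

\subsection*{Notation}
Functions are vector-valued, and we suppress the target space. We put $\hat u(\xi)=\int\e^{-ix\cdot\xi}u(x)\d x$ and identify a function of $\xi$ with its Fourier multiplier. Write $\H^s=\H^{s,2}(\R^n)$, and $\M$ for the uncentered maximal operator over balls. The exponent $p_0:=\frac{2n}{n-1}\le4$ is the one in Sobolev's embedding $\H^{1/2}\subseteq\L^{p_0}(\R^n)$.

\section{Geometry \& multipliers}

\subsection{Geometry}\label{Sec: geometry}

Let $n\geq2$ and write $x=(x',x_n)\in\R^n$. A \emph{graph domain with constant $\ell>0$} is a set $\Omega=\{x_n>f(x')\}$, where $f$ is $\ell$-Lipschitz. With $\Omega_-:=\R^n\setminus\cl\Omega$ and $\Gamma:=\{z:z_n>\ell|z'|\}$, we have
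\[
 \Omega+\cl\Gamma\subseteq\Omega,\qquad\Omega_--\cl\Gamma\subseteq\Omega_-.
\]
We regard $\L^2(\Omega)$ and $\L^2(\Omega_-)$ as complementary subspaces of $\L^2(\R^n)$.

\begin{assG}
For every $x_0\in\cl O$ there is a $\Cont^1$-diffeomorphism from a neighborhood of $x_0$ onto a neighborhood $\cU$ of $0$ that maps $x_0$ to $0$, and the portions of $O$ and $D$ onto $O_0\cap\cU$ and $D_0\cap\cU$. Here $(O_0,D_0)$ is one of the following model pairs.
\begin{enumerate}
\item[\normalfont(D)] $O_0$ is a graph domain in $\R^d$ and $D_0=\partial O_0$.
\item[\normalfont(N)] $O_0=\R^{d-1}\times(0,\infty)$ and $D_0=\emptyset$.
\item[\normalfont(M)] $O_0=\R^{d-1}\times(0,\infty)$ and $D_0=(\R^{d-1}\setminus\Omega)\times\{0\}$, where $\Omega\subseteq\R^{d-1}$ is a graph domain with $0\in\partial\Omega$.
\end{enumerate}
\end{assG}

Interior points fall under (D). The assumption implies that $O$ is weakly Lipschitz and that $D$ is Ahlfors--David regular. Hence the results of~\cite{B} apply, see also~\cite[Sec.~2.1]{BEH}.

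\subsection{Multipliers and supports}

Fix a graph domain $\Omega$. Call a bounded multiplier \emph{forward} if it preserves $\L^2(\Omega)$, and \emph{backward} if it preserves $\L^2(\Omega_-)$. Adjoints of forward multipliers are backward. The forward multipliers form an algebra that is closed under bounded pointwise convergence and contains the Fourier transforms of finite measures on $\cl\Gamma$. The same is true for backward multipliers and $-\cl\Gamma$.

Let $\|b\|_\cM$ be the supremum over $2\le r\le4$ of the $\L^r$-operator norms of a multiplier $b$. This quantity is invariant under invertible linear changes of $\xi$. Symbols of degree zero are bounded on $\L^r$ for $1<r<\infty$, and Mikhlin's theorem gives $\|b\|_\cM\lesssim\|b\|_{\Cont^n(S^{n-1})}$.

The next lemma provides a version for cones of the classical order-reducing operators on a half-space~\cite{Eskin}.

\begin{lemma}\label{Lem: J}
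There is a scalar symbol $\mu$ of degree $\frac12$ with $\Re\mu>0$ such that $J^s:=\mu^{2s}$ has the following property for all $s\geq0$. It maps $\widetilde\H^{s,2}(\Omega)$ into $\L^2(\Omega)$, and $J^s\Cont_0^\infty(\Omega)$ is dense in $\L^2(\Omega)$.
\end{lemma}

\begin{proof}
Take $0\le\kappa\in\Cont_0^\infty(\Gamma)$ with integral $1$ and put
\[
 \mu(\xi):=\int_0^\infty(1-\hat\kappa(t\xi))\,t^{-3/2}\d t.
\]
This is a symbol of degree $\frac12$, and $\Re\mu>0$ because $|\hat\kappa(\xi)|<1$ for $\xi\neq0$. The integral over $(\delta,\infty)$ has the form $\mu_\delta=c_\delta-\hat\nu_\delta$, where $\nu_\delta$ is a positive measure on $\cl\Gamma$ of mass $c_\delta$. By the Neumann series, $(1+\mu_\delta)^{-1}$ is forward, and hence so is $(1+\mu)^{-1}$. Every bounded holomorphic function $\varphi$ on the right half-plane is a bounded pointwise limit of polynomials in $\frac{1-z}{1+z}$. Therefore $\varphi(\mu)$ is forward.

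If $\phi\in\widetilde\H^{s,2}(\Omega)$, then $J^s\phi$ is the $\L^2$-limit of $(\frac{\mu}{1+\delta\mu})^{2s}\phi\in\L^2(\Omega)$ as $\delta\to0$. If $\psi\in\L^2(\Omega)$, then $\phi_\delta:=(\mu+\delta)^{-2s}\psi\in\widetilde\H^{s,2}(\Omega)$ and $J^s\phi_\delta\to\psi$. Finally, $\Cont_0^\infty(\Omega)$ is dense in $\widetilde\H^{s,2}(\Omega)$ by translation, truncation and mollification.
\end{proof}

\subsection{The Wiener--Hopf problem}

Until the end of Section~\ref{Sec: zero}, $\Lambda$ is a positive symbol of degree zero. By the Lax--Milgram lemma, each $F\in\L^2(\R^n)$ determines a unique pair $(\psi,g)$ with
\begin{equation}\label{WH}
 \Lambda\psi-g=F,\qquad\psi\in\L^2(\Omega),\quad g\in\L^2(\Omega_-).
\end{equation}
The solution operator $S\colon F\mapsto\psi$ is bounded and self-adjoint on $\L^2(\R^n)$. Constants in Sections~\ref{Sec: Rellich}--\ref{Sec: zero} depend on $\Omega$ only through $\ell$.

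Put $\alpha:=\frac1{4\ell}$ and, for $\beta>0$, define the \emph{tangential cone} $\Sigma_\beta:=\{\xi:|\xi_n|<\beta|\xi'|\}$. Fix scalar symbols $\theta$ and $\Theta$ of degree zero such that
\[
 \theta=1\text{ on }\Sigma_\alpha,\quad\theta=0\text{ off }\Sigma_{2\alpha},\qquad
 \Theta=1\text{ on }\Sigma_{2\alpha},\quad\Theta=0\text{ off }\Sigma_{3\alpha}.
\]

\section{A Rellich inequality at tangential frequencies}\label{Sec: Rellich}

The first estimate below is of Savar\'e's type. The second one is the decisive improvement.

\begin{proposition}\label{Prop: Rellich}
Let $F\in\H^1$, $\psi=SF$ and $I:=\|F\|_2\|\nabla F\|_2$. Then
\begin{align}
 R\int_{|\xi|\geq R}|\hat\psi|^2\d\xi&\lesssim I\qquad(R>0),\label{weak}\\
 \int_{\Sigma_{3\alpha}}|\xi||\hat\psi|^2\d\xi&\lesssim I.\label{strong}
\end{align}
\end{proposition}

\begin{proof}
Put $\rho:=\Lambda\hat\psi\cdot\cl{\hat\psi}$ and $h:=\hat F\cdot\cl{\hat\psi}$. Since $\Lambda$ is positive, $\rho$ is real and comparable to $|\hat\psi|^2$. Moreover, $\int|\xi||h|\lesssim I$. For $z\in\cl\Gamma$, the translate $\psi(\cdot-z)$ lies in $\L^2(\Omega)$ and is therefore orthogonal to $g$. By Plancherel's theorem,
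\begin{equation}\label{orth}
 \int\rho\,\e^{iz\cdot\xi}\d\xi=\int h\,\e^{iz\cdot\xi}\d\xi\qquad(z\in\cl\Gamma).
\end{equation}

\textbf{Step 1}: One translation. Subtract~\eqref{orth} from the same identity at $z=0$ and take real parts. This gives $\int\rho\,(1-\cos z\cdot\xi)\lesssim|z|I$. Fix a ball $B_0\subseteq\Gamma$ and average over $z\in R^{-1}B_0$. The average of $1-\cos z\cdot\xi$ is bounded below for $|\xi|\geq R$, uniformly in $R$, and~\eqref{weak} follows. Summing~\eqref{weak} over dyadic shells, we also get
\begin{equation}\label{weak2}
 R^{-1}\int_{|\xi|\le R}|\xi|^2\rho\d\xi\lesssim I.
\end{equation}

\textbf{Step 2}: Two translations. Fix $y,z\in\Gamma$ and put
\[
 k(\xi):=(1-\e^{iy\cdot\xi})(1-\e^{iz\cdot\xi}),\qquad K_R(\xi):=\int_{1/R}^\infty\Re k(t\xi)\,\frac{\mathrm dt}{t^2}.
\]
The points $0,ty,tz,t(y+z)$ lie in $\cl\Gamma$, so~\eqref{orth} yields $\int\rho\,k(t\xi)\d\xi=\int h\,k(t\xi)\d\xi$. From $|k(\xi)|\lesssim\min(1,|\xi|^2)$ we obtain
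\[
 \Big|\int\rho K_R\d\xi\Big|\lesssim\int|\xi||h|\d\xi\lesssim I,\qquad|K_R|\lesssim R,\qquad|K_R-K_\infty|\lesssim R^{-1}|\xi|^2.
\]
Together with~\eqref{weak} and~\eqref{weak2}, this shows $\int_{|\xi|\le R}\rho K_\infty\lesssim I$ for all $R$. Now
\[
 \Re k(\xi)=(1-\cos y\cdot\xi)+(1-\cos z\cdot\xi)-(1-\cos(y+z)\cdot\xi)
\]
and $\int_0^\infty(1-\cos tb)\,t^{-2}\d t=\frac\pi2|b|$. Consequently,
\[
 K_\infty(\xi)=\tfrac\pi2\big(|y\cdot\xi|+|z\cdot\xi|-|(y+z)\cdot\xi|\big)\geq0,
\]
and $\int\rho K_\infty\lesssim I$ by monotone convergence.

The function $K_\infty$ is homogeneous of degree one, and it is positive where $y\cdot\xi$ and $z\cdot\xi$ have opposite signs. Fix $\ell<\ell'<\frac1{3\alpha}$. For a unit vector $\xi\in\cl{\Sigma_{3\alpha}}$, the choice $y=(\xi'/|\xi'|,\ell')$, $z=(-\xi'/|\xi'|,\ell')$ gives opposite signs. By compactness, finitely many of the functions $K_\infty$ have a sum that dominates a multiple of $|\xi|$ on $\Sigma_{3\alpha}$. This proves~\eqref{strong}.
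\end{proof}

\section{Control by tangential frequencies}\label{Sec: control}

\begin{proposition}\label{Prop: control}
Let $2\le r\le4$, and suppose that~\eqref{WH} holds with $\psi,F\in\L^r$. Then
\[
 \|\psi\|_r\lesssim\|F\|_r+\|\Theta\psi\|_r,
\]
with a constant that does not depend on $r$.
\end{proposition}

We prepare the proof with two lemmas. For $w\in\R^{n-1}$, define the \emph{frozen multiplier} by $\Lambda_w(\xi):=\Lambda(\pm(w,1))$ for $\pm\xi_n>0$. It is built from the Hilbert transform in $x_n$, so $\|\Lambda_w\|_\cM$ is bounded uniformly in $w$. The first lemma is the classical Wiener--Hopf factorization in one variable.

\begin{lemma}\label{Lem: frozen}
There is $C_0$ such that $\|\psi\|_r\le C_0\|\Lambda_w\psi-g\|_r$ for all $w\in\R^{n-1}$, $2\le r\le4$, $\psi\in\L^2(\Omega)\cap\L^r$ and $g\in\L^2(\Omega_-)\cap\L^r$.
\end{lemma}

\begin{proof}
Diagonalize the two positive definite matrices $\Lambda(\pm(w,1))$ simultaneously. We find an invertible matrix $Q$ and real numbers $\tau_1,\dots,\tau_m$ with
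\[
 \Lambda(\pm(w,1))=Q^*\diag(\e^{\mp\pi\tau_k})Q,
\]
where $Q$, $Q^{-1}$ and the $\tau_k$ are bounded uniformly in $w$. For real $\tau$, the function $(i\xi_n)^{i\tau}$ has modulus $\e^{\mp\pi\tau/2}$ for $\pm\xi_n>0$, and it is bounded and holomorphic in the lower half-plane. On each vertical line, Mikhlin's theorem shows that it is $\L^r$-bounded and the Paley--Wiener theorem shows that it preserves supports in upper half-lines. In particular, it is forward.

Thus $\Lambda_w=P^*P$ with $P:=\diag((i\xi_n)^{i\tau_k})Q$, where $P^{\pm1}$ are forward and have uniformly bounded $\cM$-norm. In the identity
\[
 (P^*)^{-1}(\Lambda_w\psi-g)=P\psi-(P^*)^{-1}g,
\]
the first term on the right lives on $\Omega$ and the second one on $\Omega_-$. Hence $\|P\psi\|_r\lesssim\|\Lambda_w\psi-g\|_r$.
\end{proof}

The second lemma says that, outside the tangential cone, a function of $\xi'/\xi_n$ is almost forward and backward at the same time.

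\begin{lemma}\label{Lem: localizer}
Let $\chi\in\Cont^\infty(\R^{n-1})$ and $\eps>0$. There are scalar symbols $Z^\pm$ of degree zero such that $Z^+$ is forward, $Z^-$ is backward, $Z^+=Z^-$ off $\Sigma_\alpha$, and
\[
 \big\|(1-\theta)\big(Z^+-\chi(\xi'/\xi_n)\big)\big\|_\cM\le\eps.
\]
\end{lemma}

\begin{proof}
Let $0\le\kappa\in\Cont_0^\infty(\Gamma)$ have integral $1$ and support in a small ball around the unit vector $e_n$. For $1\le k\le n-1$ put
\[
 z_k^\pm(\xi):=i\xi_k\int_0^{\pm\infty}\hat\kappa(t\xi)\d t=\int_0^{\pm\infty}\widehat{\partial_k\kappa}(t\xi)\,\frac{\mathrm dt}t.
\]
These are symbols of degree zero. The integrals over $\delta<|t|<1/\delta$ converge boundedly to $z_k^\pm$, and they are Fourier transforms of finite measures on $\pm\cl\Gamma$. So $z_k^+$ is forward and $z_k^-$ is backward.

If the ball is small enough, then $v\cdot\xi\neq0$ for $v$ in the support of $\kappa$ and $0\neq\xi\notin\Sigma_\alpha$. For such $\xi$, insert the factor $\e^{-\delta|t|}$, integrate in $t$ first, and let $\delta\to0$. For both signs the result is
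\[
 z_k^\pm(\xi)=\int\kappa(v)\,\frac{\xi_k}{v\cdot\xi}\d v.
\]
As the ball shrinks to $e_n$, this converges to $\xi_k/\xi_n$ in $\Cont^n(S^{n-1}\setminus\Sigma_\alpha)$. Choose first a polynomial $\Pi$ that is close to $\chi$ in $\Cont^n(\{|w|\le1/\alpha\})$, and then a sufficiently small ball. By Mikhlin's theorem, $Z^\pm:=\Pi(z_1^\pm,\dots,z_{n-1}^\pm)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: control}]
\textbf{Step 1}: Freezing the symbol. Fix $\zeta\in\Cont_0^\infty(\R^{n-1})$ with $\zeta=1$ on the unit ball. For $|w|\le1/\alpha$ and $0<\delta<1$, consider the symbol
\[
 e_w(\xi):=\zeta\Big(\frac{\xi'/\xi_n-w}\delta\Big)(\Lambda_w-\Lambda)(\xi).
\]
The linear substitution $\xi'=\xi_nw+\delta\xi''$ turns it into
\[
 \zeta(\xi''/\xi_n)\big[\Lambda(\pm(w,1))-\Lambda(\pm(w+\delta\xi''/\xi_n,1))\big]\qquad(\pm\xi_n>0),
\]
whose $\Cont^n(S^{n-1})$-norm is $O(\delta)$. So we can fix $\delta$ such that $C_0\|e_w\|_\cM\le\frac12$ for all these $w$.

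Choose $w_1,\dots,w_K$ in $\{|w|\le1/\alpha\}$ and $\chi_j\in\Cont_0^\infty(\{|w-w_j|<\delta\})$ whose sum is $1$ on that set. The symbols $\sigma_j:=(1-\theta)\chi_j(\xi'/\xi_n)$ satisfy
\[
 \sum_j\sigma_j=1-\theta,\qquad(\Lambda_{w_j}-\Lambda)\sigma_j=e_{w_j}\sigma_j.
\]

\textbf{Step 2}: Localizing the solution. Let $Z_j^\pm$ be given by Lemma~\ref{Lem: localizer} for $\chi_j$ and some $\eps>0$. Then
\begin{equation}\label{split}
 Z_j^+=\sigma_j+R_j+\theta Z_j^+\qquad\text{with }\|R_j\|_\cM\le\eps.
\end{equation}
We have $Z_j^+\psi\in\L^2(\Omega)\cap\L^r$ and $Z_j^-g\in\L^2(\Omega_-)\cap\L^r$. Since $Z_j^\pm$ are scalar, \eqref{WH} gives
\[
 \Lambda_{w_j}Z_j^+\psi-Z_j^-g=(\Lambda_{w_j}-\Lambda)Z_j^+\psi+(Z_j^+-Z_j^-)\Lambda\psi+Z_j^-F.
\]
Apply Lemma~\ref{Lem: frozen} and insert~\eqref{split} on both sides. The multipliers $\theta Z_j^+$ and $Z_j^+-Z_j^-$ are supported where $\Theta=1$, so they only see $\Theta\psi$. We arrive at
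\[
 \|\sigma_j\psi\|_r\le\tfrac12\|\sigma_j\psi\|_r+C_1\eps\|\psi\|_r+C_\eps\big(\|\Theta\psi\|_r+\|F\|_r\big),
\]
where $C_1:=1+C_0\sup_w\|\Lambda_w-\Lambda\|_\cM$ does not depend on $\eps$. Absorb the first term, sum over $j$, and use $\psi=\theta\Theta\psi+\sum_j\sigma_j\psi$. The choice $\eps=(4C_1K)^{-1}$ finishes the proof.
\end{proof}

\begin{corollary}\label{Cor: endpoint}
One has $\|SF\|_{p_0}\lesssim\|F\|_{\H^1}$ for $F\in\H^1$.
\end{corollary}

\begin{proof}
By~\eqref{weak}, $\psi=SF$ lies in $\H^\sigma$ for all $\sigma<\frac12$, and hence in $\L^r$ for $2\le r<p_0$. By~\eqref{strong}, $\|\Theta\psi\|_{\H^{1/2}}\lesssim\|F\|_{\H^1}$. The embedding $\H^{1/2}\subseteq\L^r$ is uniform for $2\le r\le p_0$. Apply Proposition~\ref{Prop: control}, let $r\uparrow p_0$, and use Fatou's lemma.
\end{proof}

\section{$\L^p$-bounds in order zero}\label{Sec: zero}

\begin{theorem}\label{Thm: zero}
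There is $p_1>p_0$ such that $\|SF\|_p\lesssim\|F\|_p$ for $p_1'<p<p_1$ and $F\in\L^2\cap\L^p$.
\end{theorem}

We write $U:=(\psi,g)$ for the solution of~\eqref{WH}, and we read $\frac{2n}{n-2}$ as $\infty$ if $n=2$. The first step is a reverse H\"older inequality with tails. Including $g$ in it is what makes the tails decay.

\begin{lemma}\label{Lem: RH}
Let $p_0\le p<\frac{2n}{n-2}$, and suppose that $\|SF\|_p\lesssim\|F\|_{\H^1}$ holds uniformly for all graph domains with constant $\ell$. If $B$ is a ball of radius $R$ and $F\in\L^2$ satisfies $\nabla F\in\L^2(4B)$, then
\[
 \Big(\fint_B|U|^p\Big)^{\frac1p}\lesssim\sum_{k\geq2}2^{-k}\Big(\fint_{2^kB}|U|^2\Big)^{\frac12}+\Big(\fint_{4B}|F|^2+R^2|\nabla F|^2\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
By translation and dilation, assume that $B$ is the unit ball. Let $X$ denote the right-hand side, and take $\eta\in\Cont_0^\infty(2B)$ with $\eta=1$ on $B$. The pair $\eta U$ solves~\eqref{WH} with datum $\widetilde F:=\eta F+[\Lambda,\eta]\psi$. Since $\eta g=\Lambda(\eta\psi)-\widetilde F$ and $\H^1\subseteq\L^p$, it suffices to show $\|[\Lambda,\eta]\psi\|_{\H^1}\lesssim X$.

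Split $\psi=\psi_0+\psi_\infty$ with $\psi_0:=1_{4B}\psi$. The function $\xi_k\Lambda(\xi)$ is Lipschitz and $|\xi|\hat\eta\in\L^1$, so $[\partial_k\Lambda,\eta]$ is $\L^2$-bounded by Young's inequality on the Fourier side. As $\partial_k[\Lambda,\eta]=[\partial_k\Lambda,\eta]-(\partial_k\eta)\Lambda$, we get $\|[\Lambda,\eta]\psi_0\|_{\H^1}\lesssim\|\psi_0\|_2\lesssim X$.

Next, $[\Lambda,\eta]\psi_\infty=-\eta\Lambda\psi_\infty$. From $\Lambda\psi_\infty=F+g-\Lambda\psi_0$ we get $\|\Lambda\psi_\infty\|_{\L^2(2B)}\lesssim X$. Away from the origin, the kernel of $\Lambda$ is smooth and homogeneous of degree $-n$. Therefore, on $2B$,
\[
 |\nabla\Lambda\psi_\infty|\lesssim\int_{|y|>4}|y|^{-n-1}|\psi(y)|\d y\lesssim X.\qedhere
\]
\end{proof}

We also use the real-variable argument of Shen~\cite{Shen}, in the following special case of \cite[Thm.~3.1]{AM}.

\begin{lemma}\label{Lem: Shen}
Let $q>1$, let $0\le u\in\L^1(\R^n)$, and let $v\geq0$ be measurable. Suppose that for every ball $B$ there are $G_B,H_B\geq0$ with $u\le G_B+H_B$ on $B$ and
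\[
 \fint_BG_B\le C\inf_Bv,\qquad\Big(\fint_BH_B^q\Big)^{\frac1q}\le C\inf_B\M u+C\inf_Bv.
\]
Then $\|u\|_r\lesssim\|v\|_r$ for $1<r<q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm: zero}]
\textbf{Step 1}: Improving the exponent in Corollary~\ref{Cor: endpoint}. We follow Gehring~\cite{Gehring}. Let $\|F\|_{\H^1}=1$ and $u:=|U|$, so that $\|u\|_{p_0}\lesssim1$. Lemma~\ref{Lem: RH} with $p=p_0$ gives
\[
 \M(u^{p_0})^{\frac1{p_0}}\lesssim\M(u^2)^{\frac12}+H,\qquad H(x):=\sup_{B\ni x}\Big(\fint_{4B}|F|^2+R^2|\nabla F|^2\Big)^{\frac12}.
\]
Fix $q\in(p_0,\frac{2n}{n-2})$. Then $|\{H>t\}|\lesssim t^{-q}$ for $t$ above some absolute threshold. For the first part of $H$ this follows from $\H^1\subseteq\L^q$. The second part is bounded if $n=2$. If $n\geq3$, it lies in $\L^{2n/(n-2),\infty}$ by the weak type bound for the fractional maximal operator.

The Calder\'on--Zygmund decomposition of $u^{p_0}$ and the weak type $(1,1)$ bound for $\M$ now give constants $c,c'\in(0,1)$ and $t_0\geq1$ such that, for $t\geq t_0$,
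\[
 \int_{u>t}u^{p_0}\lesssim t^{p_0}\big|\{\M(u^{p_0})>c't^{p_0}\}\big|\lesssim t^{p_0-2}\int_{u>ct}u^2+t^{p_0-q}.
\]
Let $0<\gamma\le\min(1,\frac{q-p_0}2)$. Multiply by $\gamma t^{\gamma-1}$ and integrate over $(t_0,K)$. With $u_K:=\min(u,K)$, Fubini's theorem yields
\[
 \int u^{p_0}u_K^\gamma\le C\gamma\int u^{p_0}u_K^\gamma+C,
\]
where $C$ is independent of $\gamma$ and $K$. Fix $\gamma$ with $C\gamma\le\frac12$ and let $K\to\infty$. We obtain $\|SF\|_{p_1}\lesssim\|F\|_{\H^1}$ for $p_1:=p_0+\gamma$. In particular, Lemma~\ref{Lem: RH} holds with $p=p_1$.

\textbf{Step 2}: Data in $\L^p$. Let $2<p<p_1$ and $F\in\L^2\cap\L^p$. Given a ball $B$, write $U=U_B+V_B$, where $U_B$ solves~\eqref{WH} with datum $1_{4B}F$. Then $\|U_B\|_2^2\lesssim|B|\inf_B\M(|F|^2)$. The datum of $V_B$ vanishes on $4B$, so Lemma~\ref{Lem: RH} and the bound for $U_B$ give
\[
 \Big(\fint_B|V_B|^{p_1}\Big)^{\frac2{p_1}}\lesssim\inf_B\M(|U|^2)+\inf_B\M(|F|^2).
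\]
Lemma~\ref{Lem: Shen} with $u=|U|^2$, $v=\M(|F|^2)$, $q=p_1/2$ and $r=p/2$ shows $\|U\|_p\lesssim\|F\|_p$. The case $p<2$ follows because $S$ is self-adjoint.
\end{proof}

For the mixed problem we need a Besov version. Let $(\Delta_j)_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition, and put
\[
 [F]_q:=\Big(\sum_j2^{j(\frac12-\frac1q)q}\|\Delta_jF\|_q^q\Big)^{\frac1q}.
\]

\begin{corollary}\label{Cor: Besov}
There is $q_1>\frac{2(n+1)}n$ such that $[SF]_q\lesssim[F]_q$ for $2\le q<q_1$ and $F\in\L^2$.
\end{corollary}

\begin{proof}
For $j\geq k$, estimate~\eqref{weak} gives $\|\Delta_jS\Delta_k\|_{2\to2}\lesssim2^{-|j-k|/2}$. For $j<k$ the same holds by self-adjointness. Fix $p\in(p_0,p_1)$ and put $\beta:=\frac12-\frac1p>\frac1{2n}$. By Theorem~\ref{Thm: zero} and the Riesz--Thorin theorem,
\[
 \|\Delta_jS\Delta_k\|_{q\to q}\lesssim2^{-(1-\vartheta)|j-k|/2}\qquad\text{if }\tfrac12-\tfrac1q=\vartheta\beta,\quad0\le\vartheta\le1.
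\]
Young's inequality for sequences proves the claim as long as $\vartheta\beta<\frac{1-\vartheta}2$. This means $\frac12-\frac1q<\frac\beta{1+2\beta}$, and the right-hand side exceeds $\frac1{2(n+1)}$.
\end{proof}

\section{Nonlocal systems on bounded Lipschitz domains}\label{Sec: nonlocal}

In this section, $\Lambda$ is a positive symbol of degree $2s\geq0$.

\begin{lemma}\label{Lem: graph}
Let $\Omega$ be a graph domain. There is $p_1>p_0$ with the following property. Suppose that $2\le r<p_1$, $G\in\L^2\cap\L^r$, $\phi\in\widetilde\H^{s,2}(\Omega)$ and $\Lambda\phi=|\xi|^sG$ in $\Omega$. Then $\phi\in\H^{s,r}(\R^n)$.
\end{lemma}

\begin{proof}
The symbol $\Lambda_0:=|J^s|^{-2}\Lambda$ is positive of degree zero, and $F:=|\xi|^s\cl{J^{-s}}G$ lies in $\L^2\cap\L^r$. For $v\in\Cont_0^\infty(\Omega)$, the equation reads $(\Lambda_0J^s\phi,J^sv)=(F,J^sv)$. By Lemma~\ref{Lem: J}, this says $J^s\phi=SF$, where $S$ is associated with $\Lambda_0$. Theorem~\ref{Thm: zero} gives $|\xi|^s\phi\in\L^r$. The low frequencies of $\phi$ are in $\H^{s,r}$ because $\phi\in\L^2$.
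\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: nonlocal}]
The operator is bounded for all $p\in(1,\infty)$ by Mikhlin's theorem. As $\Omega$ is Lipschitz, $\H^{-s,p}(\Omega)$ is the antidual of $\widetilde\H^{s,p'}(\Omega)$, so by duality it suffices to treat $p\geq2$. For $p=2$, use the Lax--Milgram lemma and the fact that $\|\phi\|_2\lesssim\||\xi|^s\phi\|_2$ for $\phi$ supported in $\cl\Omega$. This also gives injectivity for $p>2$.

Cover $\cl\Omega$ by finitely many open sets in each of which $\Omega$ agrees with a rotated graph domain $\Omega'$. Let $p>2$ be smaller than the finitely many exponents $p_1$ from Lemma~\ref{Lem: graph}. Let $f\in\H^{-s,p}(\R^n)$, and let $\phi\in\widetilde\H^{s,2}(\Omega)$ solve $\Lambda\phi=f$ in $\Omega$. We claim that $\phi\in\H^{s,r}$ implies $\phi\in\H^{s,\tilde r}$ whenever $2\le r\le\tilde r\le p$ and $\frac1{\tilde r}\geq\frac1r-\frac1n$. Finitely many such steps prove surjectivity.

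Let $\eta$ belong to a partition of unity subordinate to the cover. Take $\zeta\in\Cont_0^\infty(\R^n)$ with $\zeta=1$ near $\xi=0$, and write $\Lambda_1:=\zeta\Lambda$, $\Lambda_2:=(1-\zeta)\Lambda$. In $\Omega'$ we have
\[
 \Lambda(\eta\phi)=\Lambda_1(\eta\phi)+h,\qquad h:=\eta f+[\Lambda_2,\eta]\phi-\eta\Lambda_1\phi.
\]
The commutator is a pseudodifferential operator of order $2s-1$, and $\Lambda_1\phi$ is smooth. Hence $h\in\H^{-s,2}\cap\H^{-s,\tilde r}$ by Sobolev's embedding. Outside a compact set, $h$ agrees with a Schwartz function, so $\hat h$ is smooth. We subtract from $h$ a test function supported outside $\cl{\Omega'}$, chosen such that all moments of order at most $s$ vanish. This does not affect the equation in $\Omega'$.

Now put $G:=|\xi|^{-s}(\Lambda_1(\eta\phi)+h)$. Then $\hat G$ is locally square integrable, so the low frequencies of $G$ lie in $\L^2\cap\L^\infty$. Its high frequencies lie in $\L^2\cap\L^{\tilde r}$. Lemma~\ref{Lem: graph} gives $\eta\phi\in\H^{s,\tilde r}$, and the claim follows.
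\end{proof}

\section{The mixed problem}\label{Sec: mixed}

\subsection{The model problems}

Let $(O_0,D_0)$ be a model pair from Assumption~G. Let $A_0=(a_{ij})$ be constant and Hermitian, and put $a_0(u,v):=\int_{O_0}A_0\nabla u\cdot\cl{\nabla v}$. We assume
\begin{equation}\label{coercive}
 a_0(v,v)\gtrsim\|\nabla v\|_{\L^2(O_0)}^2
\end{equation}
for all $v\in\Cont_0^\infty(O_0)$ in case (D), and for all $v\in\Cont_0^\infty(\R^d)$ in cases (N) and (M). Let $V$ be the completion of $\Cont^\infty_{D_0}(O_0)$ for the norm $\|\nabla\cdot\|_2$. It is a space of functions since $d\geq3$. Given $G\in\L^2(O_0)$, let $u\in V$ solve $a_0(u,v)=\int_{O_0}G\cdot\cl{\nabla v}$ for all $v\in V$, and set $TG:=\nabla u$.

\begin{proposition}\label{Prop: model}
There is $q_1>\frac{2d}{d-1}$ such that $T$ is $\L^q$-bounded for $2\le q<q_1$.
\end{proposition}

\begin{proof}
\textbf{Case 1}: The pair (D). Take $n=d$ and $\Omega=O_0$. By~\eqref{coercive}, the symbol $\Lambda(\xi):=\sum a_{ij}\xi_i\xi_j$ is positive. By Lemma~\ref{Lem: J}, $J^1$ extends to an isomorphism $V\to\L^2(\Omega)$. Hence $T=ESE^*$, where $E:=i\xi J^{-1}$ is a symbol of degree zero and $S$ is associated with $|J^1|^{-2}\Lambda$. Theorem~\ref{Thm: zero} applies.

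\textbf{Case 2}: The pair (M). Take $n=d-1$ and write points as $(x,t)\in\R^n\times(0,\infty)$. Let $V_0\subseteq V$ be the closure of $\Cont_0^\infty(O_0)$. For $\phi\in\dot\H^{1/2}(\R^n)$, let $\cP\phi$ be the extension of $\phi$ with gradient in $\L^2(O_0)$ that is $a_0$-orthogonal to $V_0$. The Fourier transform in $x$ turns its equation into a system of ordinary differential equations in $t$. By~\eqref{coercive}, this system has no purely imaginary characteristic roots for $\xi\neq0$, and there is exactly one decaying solution for each initial value. The space of decaying solutions depends smoothly on $\xi$. Thus
\[
 \widehat{\cP\phi}(\xi,t)=\e^{tY(\xi)}\hat\phi(\xi),
\]
where $Y$ is a symbol of degree one whose eigenvalues have negative real part. It follows that $a_0(\cP\phi,\cP\phi')=(\Lambda\phi,\phi')$ for a symbol $\Lambda$ of degree one. It is Hermitian because $A_0$ is, and positive by~\eqref{coercive}.

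The traces of functions in $\Cont^\infty_{D_0}(O_0)$ are precisely the functions in $\Cont_0^\infty(\Omega)$. Together with Lemma~\ref{Lem: J}, this gives the $a_0$-orthogonal decomposition
\[
 V=V_0\oplus\cP J^{-\frac12}\L^2(\Omega).
\]
Accordingly, $T=T_0+ESE^*$. Here $T_0$ is the operator from Case~1 for the half-space, $S$ is associated with $|J^{\frac12}|^{-2}\Lambda$, and
\[
 E:=\nabla\cP J^{-\frac12}\colon\L^2(\R^n)\to\L^2(O_0).
\]

At height $t$, the operator $E$ has the multiplier $(i\xi,Y(\xi))\e^{tY(\xi)}J^{-\frac12}(\xi)$. Localized to $|\xi|\approx2^j$, its kernel has $\L^1$-norm at most $C2^{j/2}\e^{-c2^jt}$. Therefore
\begin{align*}
 t^{\frac1q}\|E\psi(\cdot,t)\|_q&\lesssim\sum_j(2^jt)^{\frac1q}\e^{-c2^jt}\;2^{j(\frac12-\frac1q)}\|\Delta_j\psi\|_q,\\
 2^{j(\frac12-\frac1q)}\|\Delta_jE^*G\|_q&\lesssim\int_0^\infty(2^jt)^{\frac1{q'}}\e^{-c2^jt}\;t^{\frac1q}\|G(\cdot,t)\|_q\,\frac{\mathrm dt}t.
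\end{align*}
Schur's test yields $\|E\psi\|_{\L^q(O_0)}\lesssim[\psi]_q$ and $[E^*G]_q\lesssim\|G\|_{\L^q(O_0)}$. Since $\frac{2(n+1)}n=\frac{2d}{d-1}$, Corollary~\ref{Cor: Besov} completes this case.

\textbf{Case 3}: The pair (N). The argument of Case~2 applies with $\R^n$ in place of $\Omega$. Then $S=|J^{\frac12}|^2\Lambda^{-1}$ is a symbol of degree zero.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{Thm: mixed}]
\textbf{Step 1}: Choice of charts. Fix $x_0\in\cl O$ and pass to the chart from Assumption~G. Continuity and Hermitian symmetry of $A$, boundedness of the other coefficients, and~\eqref{Garding} for functions supported in the chart are preserved, up to constants. Put $A_0:=A(0)$.

Inequality~\eqref{coercive} is invariant under dilations and under translations, which we take parallel to $\partial O_0$ in cases (N) and (M). So we may move the support of $v$ into an arbitrarily small neighborhood of $0$ and away from $D_0$. There the lower order terms and $A-A_0$ are negligible, and~\eqref{coercive} follows from~\eqref{Garding}.

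By Proposition~\ref{Prop: model}, there is $q(x_0)>\frac{2d}{d-1}$ such that $T$ is bounded on $\L^r$, uniformly for $2\le r\le q(x_0)$. Shrink $\cU$ such that $K:=1_\cU(A_0-A)$ satisfies $\|TK\|_{r\to r}\le\frac12$ for these $r$. Finitely many such charts cover $\cl O$. Let $q>2$ be at most the least of the corresponding exponents $q(x_0)$.

\textbf{Step 2}: Regularity. Let $f\in\W^{-1,q}_D(O)$ and $u:=\cL^{-1}f$. Write $\langle f,v\rangle=\int_Of_0\cdot\cl v+f_1\cdot\cl{\nabla v}$ with $f_0,f_1\in\L^q$. We claim that $u\in\W^{1,r}(O)$ implies $u\in\W^{1,\tilde r}_D(O)$ whenever $2\le r\le\tilde r\le q$ and $\frac1{\tilde r}\geq\frac1r-\frac1d$.

Let $\eta$ belong to a partition of unity subordinate to the charts. In the chart, $w:=\eta u\in V$ satisfies
\[
 a_0(w,v)=\int_{O_0}(K\nabla w+G)\cdot\cl{\nabla v}+h\cdot\cl v\qquad(v\in\Cont^\infty_{D_0}(O_0)).
\]
Here $G$ collects terms with $u$ and $f_1$, and $h$ collects terms with $u$, $\nabla u$, $f_0$ and $f_1$. Both have compact support, and $G\in\L^{\tilde r}$, $h\in\L^r$ by Sobolev's embedding. Extend $h$ to $\R^d$, by zero in case (D) and evenly otherwise, and put $H:=\nabla(-\Delta)^{-1}h$. Since $d\geq3$, we have $H\in\L^2\cap\L^{\tilde r}$, and $\int_{O_0}h\cdot\cl v=\int_{O_0}H\cdot\cl{\nabla v}$. Thus
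\[
 \nabla w=TK\nabla w+T(G+H).
\]
The Neumann series of $TK$ converges in $\L^2$ and in $\L^{\tilde r}$, and hence $w\in\W^{1,\tilde r}(O_0)$.

As the trace of $w$ vanishes on $D_0$, we even have $w\in\W^{1,\tilde r}_{D_0}(O_0)$. This is standard in cases (D) and (N). In case (M), translate $w$ slightly in the direction $e_{d-1}$, so that its trace is supported away from $D_0$. A cutoff then splits it into a function with zero trace and a function supported away from $D_0$. This proves the claim.

\textbf{Step 3}: Conclusion. After finitely many iterations, $u\in\W^{1,q}_D(O)$. By the closed graph theorem, $\cL$ is a $q$-isomorphism. The adjoint form satisfies the same assumptions, so duality gives the exponents below $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: root}]
By \cite[Lem.~5.3]{B}, $p_+(L^*)$ is at least the upper Sobolev conjugate of $\tilde q_+(L^*)$. Moreover, $p_-(L)=p_+(L^*)'$. Theorem~\ref{Thm: mixed} thus gives $p_-(L)<\frac{2d}{d+3}$ for $d\geq4$ and $p_-(L)=1$ for $d=3$. Now (i) follows from~\eqref{range}.

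Let $d=3$. H\"older continuity follows from Morrey's embedding. For the kernel bounds, fix $3<q<\tilde q_+(L)$ and put $\gamma:=1-\frac3q$. Let $0<t\le1$ and $v:=\e^{-tL}f$. We use (i), the bounded $\H^\infty$-calculus on $\L^q$ \cite[Prop.~3.6]{B}, and the $\L^2\to\L^q$ bound for the semigroup that is dual to \cite[Prop.~3.3]{B}. They give
\[
 \|v\|_{\Cont^\gamma(\cl O)}\lesssim\|L^{\frac12}v\|_q\lesssim t^{-\frac34-\frac\gamma2}\|f\|_2.
\]
Hence, for $x\in O$ and $0<r\le1$,
\[
 |v(x)|\lesssim r^{-\frac32}\|v\|_{\L^2(O\cap B(x,r))}+r^\gamma t^{-\frac34-\frac\gamma2}\|f\|_2.
\]
Let $\varrho$ be the distance from $x$ to the support of $f$. Choose $r=\sqrt t\,\e^{-c\varrho^2/t}$ with $c$ small, and use the $\L^2$ off-diagonal estimates \cite[Prop.~3.2]{B}. We find $|v(x)|\lesssim t^{-3/4}\e^{-c'\varrho^2/t}\|f\|_2$. Composing this with the dual estimate for $L^*$ gives the Gaussian bound for $t\le1$. It extends to $t>1$ because $O$ is bounded and the semigroup decays exponentially on $\L^2$. Integration in $t$ gives the bound for the kernel of $L^{-1}$.
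\end{proof}

\section{Sharpness}\label{Sec: sharp}

Take a smooth bounded domain that agrees with $\{x_d>0\}$ near $0$, and the operator $-\operatorname{div}A\nabla+1$ with $m=1$. Let $u$ be a $\W^{1,2}$-solution near $0$ of the homogeneous mixed problem for $\operatorname{div}A\nabla$. If $\eta$ is a cutoff at $0$, then $\cL(\eta u)\in\W^{-1,q}_D(O)$ for all finite $q\le\frac{2d}{d-2}$. So if $\cL$ is a $q$-isomorphism for such a $q\geq2$, then $\nabla u\in\L^q$ near $0$.

\textbf{The exponent $3$.} Let $d=3$ and $A=I$, and let $D$ agree near $0$ with a planar sector of opening $\omega$. Take $u=|x|^\nu\Psi(x/|x|)$, where $\Psi$ is the first eigenfunction on the hemisphere with Dirichlet condition on an equatorial arc of length $\omega$ and Neumann condition elsewhere. The eigenvalue is $\nu(\nu+1)$ with $\nu>0$. As points have zero capacity on the sphere, $\nu\to0$ for $\omega\to0$. Since $\nabla u\notin\L^q$ for $q\geq\frac3{1-\nu}$, we get $\tilde q_+(L)\le\frac3{1-\nu}$ for small $\omega$, and this tends to $3$.

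\textbf{The Hermitian condition.} Let $D=\{x_{d-1}\geq0,\,x_d=0\}$ near $0$. For $0<\nu\le\frac12$ put $k:=-\cot\pi\nu$, and consider the principal part
\[
 \nabla u\cdot\cl{\nabla v}+k\big(\partial_{d-1}u\,\cl{\partial_dv}-\partial_du\,\cl{\partial_{d-1}v}\big).
\]
It is coercive, and its natural boundary condition is $\partial_du+k\partial_{d-1}u=0$. The function $u=\operatorname{Im}(x_{d-1}+ix_d)^\nu$ is a local solution, and $\nabla u\notin\L^q$ for $q\geq\frac2{1-\nu}$. Hence $\tilde q_+(L)\to2$ as $\nu\to0$, although the boundary and the interface are smooth.

\textbf{The case $d=2$.} For $\nu=\frac12$ we have $k=0$, and the last example is Shamir's~\cite{Shamir}. It shows $\tilde q_+(L)\le4=\frac{2d}{d-1}$ for the Laplacian in the plane. This is consistent with our proof: the boundary is then one-dimensional, and there are no tangential frequencies.

\end{document}
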